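# The Tractability Frontier of Queries and Identities with Function Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the evaluation of conjunctive queries whose atoms may contain nested terms. For relational queries of bounded arity, theorems of Grohe and of Dalmau and Jonsson identify the query sets on which deciding and counting are tractable. We extend both theorems to equality-free queries over signatures with function symbols, with no restriction on how symbols or subterms are repeated. The governing measure is Adler's closure tree-width. Its boundedness was known to be sufficient for tractability, and we prove the converse by linking it to directed treewidth.

We then classify the problem of verifying an identity $s\approx t$ in a given finite algebra. For identities in which neither side absorbs the other, the problem is in deterministic polynomial time if each side separately has bounded width, and is co-W[1]-hard otherwise.

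## 1 Introduction

Evaluating a conjunctive query on a finite structure is a basic task in database theory and in constraint satisfaction. The problem is NP-complete. Since a query is usually much smaller than the structure, one commonly takes the query as a parameter and asks on which sets of queries the problem is fixed-parameter tractable.

For relational signatures of bounded arity, the answer is known. Building on work with Schwentick and Segoufin [10], and on an algorithm of Dalmau, Kolaitis and Vardi [5], Grohe [9] proved that a set of queries is tractable exactly when its cores have bounded treewidth, unless FPT = W[1]. Dalmau and Jonsson [4] proved the corresponding theorem for counting, where cores play no role.

First-order signatures, however, may contain function symbols. These model keys, user-defined functions and the operations of an algebra. One can eliminate them by introducing a variable for each subterm, but this does not preserve tractability. The query
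$$\exists x\ \bigwedge_{1\le i<j\le m} E(f_i(x),f_j(x))$$
is evaluated by trying each value of $x$, whereas its relational translation expresses the existence of an $m$-clique.

Adler [2] introduced *closure tree-width*, which charges a bag of a tree decomposition only for the elements needed to generate it. She proved that bounding this measure gives tractability. Other algorithms that exploit functional dependencies followed [1], and dichotomies for linear-time evaluation under such dependencies have recently been obtained [18]. To our knowledge, there has been no analogue of Grohe's theorem for queries with function symbols. We give one here.

**Our approach.** The main result (Theorem 4.1) concerns sets of equality-free conjunctive queries of bounded arity. Evaluation is in polynomial time if the cores have bounded closure tree-width, and is W[1]-hard otherwise. Counting is in polynomial time if the queries themselves have bounded closure tree-width, and is #W[1]-hard otherwise.

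The relational hardness proof finds a large grid minor and lets each branch set hold a piece of a clique. This fails for terms, because a compound term cannot be assigned a value freely: whatever it holds must come from its arguments. We can therefore use only sets of subterms that are *grounded*, meaning that each compound member has an argument in the set. Large width need not yield a large grid minor with grounded branch sets (Example 5.2).

We instead associate to each query a digraph that contains an ascending and a descending copy of its subterms. A walk may turn upward only at a variable, so that the nontrivial strongly connected subgraphs project to grounded connected sets. We show that large closure tree-width forces large directed treewidth. A theorem of Masařík, Pilipczuk, Rzążewski and Sorge [14] then supplies many such sets that touch pairwise and have bounded overlap, which is enough to encode a clique.

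**Identities.** A related problem is to decide whether an identity $s\approx t$ holds in an algebra given by its operation tables. Rajagopalan and Schulman [16] gave a fast randomized algorithm for identities whose sides are read-once. Dudek et al. [6] recently obtained a fine-grained trichotomy for a large class of identities in three variables, and asked for classifications with more variables.

We give a parameterized classification for any number of variables (Theorem 7.1). It covers the identities in which neither side *absorbs* the other, a restriction similar in kind to one made in [6]. In particular, it covers every identity in one binary operation in which each variable occurs equally often on the two sides. Here the width of each side must be measured separately: the two sides together may have unbounded width without affecting tractability.

Section 8 discusses the cases that our theorems leave out.

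## 2 Preliminaries

We write $[m]$ for $\{1,\dots,m\}$.

### 2.1 Terms and queries

A signature consists of relation symbols and function symbols; constants are function symbols of arity zero. Structures are finite and nonempty. Their operations are total and are given by tables, and their relations are given by lists of tuples. The universe of $\mathbf B$ is denoted by $B$.

A term $f(u_1,\dots,u_\ell)$ with $\ell\ge0$ is *compound*, and $u_1,\dots,u_\ell$ are its *arguments*. We write $u^{\mathbf B}(\alpha)$ for the value of a term $u$ under an assignment $\alpha$. Our results hold whether terms are written out or are represented with shared subterms.

A *query* $q$ is a finite nonempty set of atoms $R(u_1,\dots,u_\ell)$, where $R$ is a relation symbol and the $u_i$ are terms. Equality is not available. We write $\#q(\mathbf B)$ for the number of assignments to the variables of $q$ that satisfy all of its atoms, and $\mathbf B\models q$ if this number is positive. The *arity* of $q$ is the largest arity of a symbol occurring in it.

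Let $T(q)$ be the set of all subterms occurring in $q$. Thus, repeated occurrences of a term are identified. The *constraints* of $q$ are the following conditions on a map $h:T(q)\to B$.

- Each compound term $u=f(u_1,\dots,u_\ell)$ in $T(q)$ gives the constraint $h(u)=f^{\mathbf B}(h(u_1),\dots,h(u_\ell))$, with *scope* $\{u,u_1,\dots,u_\ell\}$.
- Each atom $R(u_1,\dots,u_\ell)$ in $q$ gives the constraint $(h(u_1),\dots,h(u_\ell))\in R^{\mathbf B}$, with scope $\{u_1,\dots,u_\ell\}$.

A *solution* is a map satisfying all constraints. Restriction to the variables is a bijection from solutions to satisfying assignments. The graph $G(q)$ has vertex set $T(q)$, and two distinct terms are adjacent if they lie in a common scope. Every term lies in some scope.

A *homomorphism* from a query $p$ to a query $q$ is a substitution $\sigma$ of terms for the variables of $p$ such that $p\sigma\subseteq q$. If one exists, then $q$ entails $p$. An *endomorphism* of $q$ is a homomorphism from $q$ to itself, and it is an *automorphism* if $q\sigma=q$.

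**Proposition 2.1.** *An automorphism of $q$ permutes the variables of $q$, and its inverse is an automorphism.*

*Proof.* An automorphism $\sigma$ permutes the atoms. Some positive power of $\sigma$ therefore fixes every atom, and hence every variable. Compound terms remain compound under substitution, so $\sigma$ sends variables to variables. It is thus a permutation whose inverse is one of its powers. ∎

A query is a *core* if all of its endomorphisms are automorphisms; this is Plotkin's notion of a reduced clause [15]. Given $q$, choose an endomorphism $\sigma$ that minimizes $|q\sigma|$, and put $\mathrm{core}(q)=q\sigma$. This subset of $q$ is computable from $q$, is equivalent to $q$, and is a core by minimality.

It is also unique up to renaming. Any two choices have homomorphisms to each other, whose composites are automorphisms. By Proposition 2.1, these homomorphisms are renamings of variables.

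### 2.2 Graphs and digraphs

For a vertex set $C$ in a graph, $N(C)$ denotes the set of vertices outside $C$ that have a neighbor in $C$. We use two standard facts about a tree decomposition of a graph $G$. First, every clique lies in a bag. Second, for every vertex set $W$ there is a bag $\beta$ such that each component of $G-\beta$ contains at most $|W|/2$ elements of $W$.

Let $U$ be a digraph. A *haven of order $k$* assigns to each vertex set $Y$ with $|Y|<k$ a strong component $\eta(Y)$ of $U-Y$, in such a way that $Y'\subseteq Y$ implies $\eta(Y)\subseteq\eta(Y')$. A *bramble* is a family of strongly connected subgraphs, any two of which share a vertex or are joined by arcs in both directions. Its *congestion* is the largest number of members containing one vertex.

**Theorem 2.2** ([12, 14]). *For every $m$ there is a $k$ such that every digraph with a haven of order $k$ has a bramble with at least $m$ members and congestion at most $8$.*

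This combines two published results. A haven of order $k$ forces directed treewidth at least $k-1$ [12], and sufficiently large directed treewidth forces a bramble as stated [14].

### 2.3 Parameterized complexity

We follow the terminology of [7]. For a set $\Phi$ of queries, the problems $\mathrm{EVAL}(\Phi)$ and $\mathrm{COUNT}(\Phi)$ take a query $q\in\Phi$ and a structure $\mathbf B$. They ask, respectively, whether $\mathbf B\models q$ and for the value $\#q(\mathbf B)$. The parameter is the size of $q$, and membership in $\Phi$ is promised.

Deciding whether a graph has an $m$-clique is W[1]-complete, and counting $m$-cliques is #W[1]-complete [7]. Hardness refers to many-one fpt-reductions for decision problems, and to Turing fpt-reductions for counting problems.

## 3 Closure width

In this section we define the measure and give the algorithms for queries. Up to normalization, the measure is the closure tree-width of Adler [2], applied to the subterms of a query.

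**Definition 3.1.** For $Z\subseteq T(q)$, let $\mathrm{cl}(Z)$ be the least subset of $T(q)$ that includes $Z$ and contains a compound term of $T(q)$ whenever it contains all of its arguments.

A *closure decomposition* of $q$ is a tree decomposition of $G(q)$ in which each bag $\beta_p$ is accompanied by a set $Z_p\subseteq T(q)$ with $\beta_p\subseteq\mathrm{cl}(Z_p)$. Its width is $\max_p|Z_p|$. The *closure width* $\mathrm{cw}(q)$ is the least width of a closure decomposition.

For a term $s$, we put $\mathrm{cw}(s)=\mathrm{cw}(\{P(s)\})$, where $P$ is a unary relation symbol.

If $q$ has no function symbols, then $\mathrm{cl}(Z)=Z$, and $\mathrm{cw}(q)$ is the treewidth of $G(q)$ plus one. In general, $\mathrm{cw}(q)$ is at most the number of variables of $q$.

We need an obstruction to small width. Call $W\subseteq T(q)$ *$k$-inseparable* if $|W|\le 2k+1$ and, for every $Z\subseteq T(q)$ with $|Z|\le k$, some component of $G(q)-\mathrm{cl}(Z)$ contains more than $k$ elements of $W$. The next lemma adapts the usual separator recursion for treewidth; an approximation algorithm for closure tree-width also appears in [2].

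**Lemma 3.2.** *Let $k\ge1$.*

1. *If $\mathrm{cw}(q)\le k$, then $q$ has no $k$-inseparable set.*
2. *If $q$ has no $k$-inseparable set, then it has a closure decomposition of width at most $3k+1$. For fixed $k$, one can be computed in polynomial time.*

*Proof.* Write $G=G(q)$. For (1), let $|W|\le2k+1$ and take a closure decomposition of width at most $k$. Choose a bag $\beta_p$ such that each component of $G-\beta_p$ contains at most $k$ elements of $W$. The components of $G-\mathrm{cl}(Z_p)$ have the same property.

For (2), we describe a recursive procedure. It receives a set $W$ with $|W|\le2k$ and a component $C$ of $G-\mathrm{cl}(W)$. It returns a tree decomposition of $G[C\cup N(C)]$ whose root bag includes $N(C)$, and each of whose bags lies in the closure of at most $3k+1$ terms.

Choose $v\in C$ and put $W^+=W\cup\{v\}$. By exhaustive search, find $Z$ with $|Z|\le k$ such that each component of $G-\mathrm{cl}(Z)$ contains at most $k$ elements of $W^+$. The root bag is
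$$\beta=\mathrm{cl}(W^+\cup Z)\cap(C\cup N(C)).$$
It contains $v$, and it includes $N(C)$ because $N(C)\subseteq\mathrm{cl}(W)$.

Let $C'$ be a component of $G[C]-\beta$, so that $N(C')\subseteq\beta$. Let $D$ be the component of $G-\mathrm{cl}(Z)$ that includes $C'$, and put $W'=(W^+\cap D)\cup Z$. Then $|W'|\le2k$. We claim that
$$\mathrm{cl}(W^+\cup Z)\cap D\subseteq\mathrm{cl}(W').\tag{1}$$
We use induction on a term $u$ in the left-hand side. If $u\in W^+\cup Z$, then $u\in W'$. Otherwise $u$ is compound, and its arguments lie in $\mathrm{cl}(W^+\cup Z)$. Each argument is adjacent to $u$, so it lies in $D$ or in $\mathrm{cl}(Z)$. It then lies in $\mathrm{cl}(W')$, by induction in the first case and by $Z\subseteq W'$ in the second. Hence $u\in\mathrm{cl}(W')$.

Since $N(C')\subseteq D\cup\mathrm{cl}(Z)$, inclusion (1) gives $N(C')\subseteq\mathrm{cl}(W')$. Also, $C'$ is disjoint from $\mathrm{cl}(W')$. So $C'$ is a component of $G-\mathrm{cl}(W')$, and we may call the procedure on $(W',C')$. We attach the decomposition returned for each $C'$ below $\beta$. The result is a tree decomposition, because the sets $C'$ are disjoint and mutually nonadjacent, and $N(C')$ lies both in $\beta$ and in the root bag returned for $C'$.

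To decompose $G$, take the root bag $\mathrm{cl}(\emptyset)$ and call the procedure on $(\emptyset,C)$ for every component $C$ of $G-\mathrm{cl}(\emptyset)$. Distinct calls choose distinct vertices $v$, so there are at most $|T(q)|$ calls. ∎

The next theorem uses dynamic programming as in [2] and local consistency as in [5].

**Theorem 3.3.** *For each $w\ge1$, there are polynomial-time algorithms for the following tasks.*

1. *Given $q$ and $\mathbf B$ with $\mathrm{cw}(q)\le w$, compute $\#q(\mathbf B)$.*
2. *Given $q$ and $\mathbf B$ with $\mathrm{cw}(\mathrm{core}(q))\le w$, decide whether $\mathbf B\models q$.*

*Proof.* A *local solution on $Z$* is a map $\mathrm{cl}(Z)\to B$ satisfying every constraint whose scope lies in $\mathrm{cl}(Z)$. It is determined by its values on $Z$. Hence there are at most $|B|^{|Z|}$ local solutions on $Z$, and they can be listed in polynomial time when $|Z|$ is bounded.

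For (1), use Lemma 3.2 to compute a rooted closure decomposition of width at most $3w+1$. Let $L_p$ be the set of restrictions to $\beta_p$ of the local solutions on $Z_p$. Every scope lies in a bag. Solutions therefore correspond bijectively to choices of one map from each $L_p$ such that the maps at adjacent nodes agree on their common domain. For $h\in L_p$, compute from the leaves upward
$$N_p(h)=\prod_{p'\text{ a child of }p}\ \ \sum_{h'\in L_{p'}\text{ agreeing with }h}N_{p'}(h').$$
The sum of these values at the root is $\#q(\mathbf B)$. All numbers have polynomial bit length.

For (2), let $L(Z)$ initially be the set of local solutions on $Z$, for every $Z\subseteq T(q)$ with $|Z|\le w$. Repeatedly delete a map $h\in L(Z)$ if some list $L(Z')$ has no member agreeing with $h$ on their common domain. When no deletion is possible, accept if and only if all lists are nonempty.

The restrictions of a solution are never deleted, so the algorithm accepts when $\mathbf B\models q$. Conversely, suppose that it accepts. Take a rooted closure decomposition of $q'=\mathrm{core}(q)$ of width at most $w$. As $q'\subseteq q$, every constraint of $q'$ is one of $q$, and each bag $\beta_p$ lies in the closure of $Z_p$ computed in $q$. Working down from the root, choose $h_p\in L(Z_p)$ agreeing with the map chosen at the parent. The restrictions $h_p|_{\beta_p}$ combine to a solution of $q'$. Hence $\mathbf B\models q$. ∎

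## 4 Queries with function symbols

We can now state the classification.

**Theorem 4.1 (Main theorem).** *Let $\Phi$ be a computably enumerable set of queries of bounded arity.*

1. *If the cores of the queries in $\Phi$ have bounded closure width, then $\mathrm{EVAL}(\Phi)$ is solvable in polynomial time. Otherwise, it is W[1]-hard.*
2. *If the queries in $\Phi$ have bounded closure width, then $\mathrm{COUNT}(\Phi)$ is solvable in polynomial time. Otherwise, it is #W[1]-hard.*

*Proof.* The algorithms are those of Theorem 3.3. The hardness statements are Theorem 6.1, which the next two sections establish. ∎

**Corollary 4.2.** *Let $\Phi$ be as above, and assume that $\mathrm{FPT}\ne\mathrm{W}[1]$. Each of $\mathrm{EVAL}(\Phi)$ and $\mathrm{COUNT}(\Phi)$ is fixed-parameter tractable if and only if it is solvable in polynomial time.*

Computable enumerability is used only to find a suitable query for each clique size. For arbitrary sets $\Phi$, the same proofs give non-uniform reductions.

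## 5 Grounded brambles

In this section we extract, from a query of large closure width, the configuration needed for the reductions.

**Definition 5.1.** A set $S\subseteq T(q)$ is *grounded* if every compound term in $S$ has an argument in $S$. A *grounded bramble of size $m$* is a sequence $S_1,\dots,S_m$ of nonempty grounded sets such that:

- each $S_i$ is connected in $G(q)$;
- for all $i\ne j$, the scope of some constraint meets both $S_i$ and $S_j$;
- each term lies in $S_i$ for at most $16$ indices $i$.

From any member of a grounded set, one can descend through arguments to a variable without leaving the set.

**Example 5.2.** For $i,j\in[m]$, let $g_{i,0}=x_i$ and $g_{0,j}=y_j$ be distinct variables, and put $g_{i,j}=f(g_{i-1,j},g_{i,j-1})$. In the query $\{P(g_{m,m})\}$, the unions of the $i$th row and the $i$th column, including their variables, form a grounded bramble of size $m$.

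It is essential that the sets may overlap. The graph of this query has a planar drawing with all variables on the outer face. Every minor whose branch sets are grounded is therefore outerplanar.

**Theorem 5.3.** *For every $m$ there is a $w$ such that every query $q$ with $\mathrm{cw}(q)>w$ has a grounded bramble of size $m$.*

To prove this, define a digraph $U(q)$ with two vertices $u^\uparrow$ and $u^\downarrow$ for each $u\in T(q)$, and with the following arcs:

- $a^\uparrow\to u^\uparrow$ and $u^\downarrow\to a^\downarrow$, whenever $a$ is an argument of $u$;
- $u^\uparrow\to v^\downarrow$, whenever $u$ and $v$ are equal or adjacent in $G(q)$;
- $x^\downarrow\to x^\uparrow$, whenever $x$ is a variable.

Let $\pi$ send both $u^\uparrow$ and $u^\downarrow$ to $u$. It sends the ends of each arc to terms that are equal or adjacent.

**Lemma 5.4.**

1. *If $S\subseteq T(q)$ is nonempty, grounded and connected, then $\pi^{-1}(S)$ induces a strongly connected subgraph of $U(q)$.*
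2. *If $K$ is a strongly connected subgraph of $U(q)$ with at least two vertices, then $\pi(K)$ is grounded and connected.*
3. *For every $Z\subseteq T(q)$, each component of $G(q)-\mathrm{cl}(Z)$ is grounded.*

*Proof.* For (1), let $u\in S$, and descend within $S$ from $u$ to a variable $x$. This gives a closed walk
$$u^\downarrow\to\cdots\to x^\downarrow\to x^\uparrow\to\cdots\to u^\uparrow\to u^\downarrow$$
inside $\pi^{-1}(S)$. So the two copies of $u$ are mutually reachable. If $u,v\in S$ are adjacent, the arcs $u^\uparrow\to v^\downarrow$ and $v^\uparrow\to u^\downarrow$ make all four copies mutually reachable. The claim follows since $S$ is connected.

For (2), connectedness is immediate. Let $u\in\pi(K)$ be compound. If $u^\uparrow\in K$, then it has an in-neighbor in $K$, which must be $a^\uparrow$ for an argument $a$ of $u$. If $u^\downarrow\in K$, then it has an out-neighbor in $K$, which must be $a^\downarrow$ for an argument $a$ of $u$. In both cases $a\in\pi(K)$.

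For (3), a compound term outside $\mathrm{cl}(Z)$ has an argument outside $\mathrm{cl}(Z)$, and the two are adjacent. ∎

**Lemma 5.5.** *If $q$ has a $k$-inseparable set, then $U(q)$ has a haven of order $k$.*

*Proof.* Let $W$ be $k$-inseparable, and let $Y$ be a set of fewer than $k$ vertices of $U(q)$. Some component $D(Y)$ of $G(q)-\mathrm{cl}(\pi(Y))$ contains more than $k$ elements of $W$. It is unique because $|W|\le2k+1$. By parts (3) and (1) of Lemma 5.4, the set $\pi^{-1}(D(Y))$ is strongly connected, and it is disjoint from $Y$. Let $\eta(Y)$ be the strong component of $U(q)-Y$ that includes it.

Suppose that $Y'\subseteq Y$. The set $D(Y)$ is connected, avoids $\mathrm{cl}(\pi(Y'))$, and contains more than $k$ elements of $W$. Hence $D(Y)\subseteq D(Y')$. So $\eta(Y)$ is a strongly connected subgraph of $U(q)-Y'$ that meets $\eta(Y')$, and therefore $\eta(Y)\subseteq\eta(Y')$. ∎

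*Proof of Theorem 5.3.* Let $k\ge1$ be given by Theorem 2.2 for $m+16$, and put $w=3k+1$. Suppose that $\mathrm{cw}(q)>w$. By Lemmas 3.2 and 5.5, the digraph $U(q)$ has a haven of order $k$. It thus has a bramble with at least $m+16$ members and congestion at most $8$.

We discard the members that consist of a single vertex. Two distinct vertices arising in this way are joined by arcs in both directions, and the only such pairs in $U(q)$ are $\{x^\uparrow,x^\downarrow\}$ for a variable $x$. So at most two vertices arise, and at most $16$ members are discarded.

Let $K_1,\dots,K_m$ be among the remaining members, and put $S_i=\pi(K_i)$. These sets are grounded and connected by Lemma 5.4(2). Any two of them share a term or contain adjacent terms, so they meet a common scope. Each term has two copies in $U(q)$, and hence lies in at most $16$ of the sets. ∎

## 6 Hardness

In this section we prove the lower bounds of the main theorem.

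**Theorem 6.1.** *Let $\Phi$ be a computably enumerable set of queries of bounded arity.*

1. *If the cores of the queries in $\Phi$ have unbounded closure width, then $\mathrm{EVAL}(\Phi)$ is W[1]-hard.*
2. *If the queries in $\Phi$ have unbounded closure width, then $\mathrm{COUNT}(\Phi)$ is #W[1]-hard.*

Both reductions use one construction. It spreads each vertex of a clique over a connected set, as in the embeddings of Marx [13]. Groundedness plays the role of the condition that Gottlob, Lee, Valiant and Valiant [8] place on colorings of queries with functional dependencies.

Fix a query $q$, a grounded bramble $S_1,\dots,S_m$ of $q$, and a nonempty simple graph $\Gamma=(V,E)$. For $u\in T(q)$, put $I(u)=\{i:u\in S_i\}$. Groundedness says that
$$I(f(u_1,\dots,u_\ell))\subseteq I(u_1)\cup\dots\cup I(u_\ell)\tag{2}$$
for every compound term in $T(q)$.

A partial map $g$ from $[m]$ to $V$ is *good* if $g(i)g(j)\in E$ for all distinct $i,j$ in its domain. Partial maps $g_1,\dots,g_\ell$ *fit* if their union is a map and is good.

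We define a structure $\mathbf B=\mathbf B(q,\Gamma)$, over any finite signature that contains the symbols of $q$. Its universe is
$$B=\{\bot\}\cup\{(u,g): u\in T(q),\ g:I(u)\to V\}.$$
We call $u$ the *type* of $(u,g)$. The symbols are interpreted as follows.

- If $u=f(u_1,\dots,u_\ell)$ lies in $T(q)$ and $g_1,\dots,g_\ell$ fit, then
$$f^{\mathbf B}\big((u_1,g_1),\dots,(u_\ell,g_\ell)\big)=\big(u,\,(g_1\cup\dots\cup g_\ell)|_{I(u)}\big).$$
This is an element of $B$ by (2). On every other input, $f^{\mathbf B}$ returns $\bot$.
- The relation $R^{\mathbf B}$ consists of the tuples $((u_1,g_1),\dots,(u_\ell,g_\ell))$ such that $R(u_1,\dots,u_\ell)\in q$ and $g_1,\dots,g_\ell$ fit.

We have $|B|\le1+|T(q)|\,|V|^{16}$. For bounded arity, $\mathbf B$ can therefore be constructed in polynomial time from $q$, the bramble and $\Gamma$.

For an assignment $\alpha$ into $B$, let $\sigma_\alpha$ be the substitution sending each variable $x$ with $\alpha(x)\ne\bot$ to the type of $\alpha(x)$. An assignment to the variables of $q$ is *canonical* if it gives each variable $x$ a value of type $x$.

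**Lemma 6.2.**

1. *Let $e$ be any term. If $e^{\mathbf B}(\alpha)\ne\bot$, then no subterm of $e$ has value $\bot$, and the type of $e^{\mathbf B}(\alpha)$ is $e\sigma_\alpha$. In particular, $e\sigma_\alpha\in T(q)$.*
2. *If $\alpha$ satisfies a query $p$ in $\mathbf B$, then $p\sigma_\alpha\subseteq q$.*
3. *The canonical assignments satisfying $q$ are in bijection with the good maps $[m]\to V$.*
4. *For each automorphism $\sigma$ of $q$, the number of assignments $\alpha$ that satisfy $q$ and have $\sigma_\alpha=\sigma$ is $m!$ times the number of $m$-cliques in $\Gamma$.*

*Proof.* Part (1) follows by induction on $e$ from the definition of the operations. Part (2) follows from (1) and the definition of the relations.

For (3), let $c:[m]\to V$ be good, and put $\alpha_c(x)=(x,c|_{I(x)})$. Restrictions of $c$ always fit. By induction, every $u\in T(q)$ has value $(u,c|_{I(u)})$ under $\alpha_c$, and so $\alpha_c$ satisfies $q$. The map $c\mapsto\alpha_c$ is injective because every $S_i$ contains a variable.

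Conversely, let $\alpha$ be a canonical assignment satisfying $q$. By (1), every $u\in T(q)$ has a value of the form $(u,g_u)$. For each scope, the maps $g_u$ belonging to its terms fit. For an atom, this is the definition of its relation. For a compound term $u$, the maps of the arguments fit, and $g_u$ is a restriction of their union.

In particular, $g_u(i)=g_v(i)$ whenever $u,v\in S_i$ are adjacent. Since $S_i$ is connected, the values $g_u(i)$ with $u\in S_i$ all equal one vertex $c(i)$. For $i\ne j$, some scope meets both $S_i$ and $S_j$, so $c(i)c(j)\in E$. Thus $c$ is good and $\alpha=\alpha_c$.

For (4), Proposition 2.1 shows that $\alpha\mapsto\alpha\circ\sigma^{-1}$ is a bijection from the assignments in question to the canonical assignments satisfying $q$. The claim follows from (3), since good maps $[m]\to V$ are ordered $m$-cliques. ∎

*Proof of Theorem 6.1.* Let $(\Gamma,m)$ be an instance of the clique problem.

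For (1), enumerate $\Phi$ until a query $p$ is found whose core $q$ has a grounded bramble of size $m$. This property is decidable, and the search ends by Theorem 5.3. Its running time depends only on $m$. Output $p$ and $\mathbf B=\mathbf B(q,\Gamma)$.

By Lemma 6.2(2), if $\alpha$ satisfies $q$ in $\mathbf B$, then $\sigma_\alpha$ is an endomorphism of $q$, and hence an automorphism. By Lemma 6.2(4), we have $\mathbf B\models q$ if and only if $\Gamma$ has an $m$-clique. Since $p$ and $q$ are equivalent, the reduction is correct.

For (2), find in the same way a query $q\in\Phi$ that itself has a grounded bramble of size $m$, and let $\mathbf B=\mathbf B(q,\Gamma)$. For $p\subseteq q$, let $\mathbf B_p$ have the universe and operations of $\mathbf B$, but only those relation tuples that arise from atoms in $p$. An assignment $\alpha$ satisfies $q$ in $\mathbf B_p$ exactly when it satisfies $q$ in $\mathbf B$ and $q\sigma_\alpha\subseteq p$. By inclusion–exclusion,
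$$\sum_{p\subseteq q}(-1)^{|q\setminus p|}\,\#q(\mathbf B_p)$$
counts the assignments that satisfy $q$ in $\mathbf B$ and have $q\sigma_\alpha=q$. By Lemma 6.2(4), this is $|\mathrm{Aut}(q)|\cdot m!$ times the number of $m$-cliques in $\Gamma$. That number is thus obtained from $2^{|q|}$ oracle calls, each with the query $q$. ∎

The construction also extends the classification of relational existential positive sentences [3]. Given an equality-free existential positive sentence $\phi$, compute an equivalent disjunction of queries and replace each by its core. Then, as long as one disjunct has a homomorphism to another, delete the latter. Call the remaining queries the *reduced disjuncts* of $\phi$. Their disjunction is equivalent to $\phi$.

**Corollary 6.3.** *Let $\Psi$ be a computably enumerable set of equality-free existential positive sentences of bounded arity, possibly with function symbols. Model checking on $\Psi$ is fixed-parameter tractable if the reduced disjuncts have bounded closure width, and is W[1]-hard otherwise.*

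*Proof.* In the first case, compute the reduced disjuncts and apply Theorem 3.3 to each. In the second, given $(\Gamma,m)$, find $\phi\in\Psi$ with a reduced disjunct $q$ that has a grounded bramble of size $m$. By Lemma 6.2(2), no other reduced disjunct holds in $\mathbf B(q,\Gamma)$. Hence this structure satisfies $\phi$ exactly when it satisfies the core $q$, that is, exactly when $\Gamma$ has an $m$-clique. ∎

## 7 Identities

An *identity* is an expression $s\approx t$, where $s$ and $t$ are distinct terms. It holds in an algebra $\mathbf B$ if $s^{\mathbf B}(\alpha)=t^{\mathbf B}(\alpha)$ for every assignment $\alpha$. For a set $\mathcal I$ of identities, $\mathrm{VERIFY}(\mathcal I)$ is the problem of deciding whether a given identity from $\mathcal I$ holds in a given finite algebra. The parameter is the size of the identity.

Say that $s$ *absorbs* $t$ if some subterm of $s$ is a substitution instance of $t$, and $s$ is not obtained from $t$ by a bijective renaming of variables. This is the strict encompassment order of term rewriting. An identity is *non-absorbing* if neither side absorbs the other.

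The associative, commutative and distributive laws are non-absorbing. So is every identity in one binary operation in which each variable occurs equally often on the two sides. Indeed, the sides then have the same size and the same number of variables, so an instance of one can be a subterm of the other only through a renaming.

**Theorem 7.1.** *Let $\mathcal I$ be a computably enumerable set of non-absorbing identities of bounded arity. If the sides of the identities in $\mathcal I$ have bounded closure width, then $\mathrm{VERIFY}(\mathcal I)$ is solvable in deterministic polynomial time. Otherwise, it is co-W[1]-hard.*

*Proof.* Combine Lemmas 7.3 and 7.4 below. ∎

**Example 7.2.** Let $s$ and $t$ be the left-nested products of the variables $x_{ij}$, for $i,j\in[m]$, taken row by row and column by column respectively. Each has closure width at most $2$, as is seen by using its scopes as bags. So the identities $s\approx t$ can be verified in polynomial time.

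In contrast, evaluating the queries $\{R(s,t)\}$ is W[1]-hard. Let $S_i$ consist of the variables in row $i$ or column $i$, the prefixes of $s$ ending in row $i$, and the prefixes of $t$ ending in column $i$. These sets form a grounded bramble of size $m$, and a query with one atom is a core.

The algorithm below propagates a basis of partial evaluations, as Raz and Shpilka do [17]. That this can compare computations with different variable orders is an idea of Gurjar, Korwar, Saxena and Thierauf [11]. Here the linear dependencies are found by counting solutions in $\mathbf B\times\mathbf B$. The identity need not be non-absorbing.

**Lemma 7.3.** *For each $w\ge1$, there is a deterministic polynomial-time algorithm that, given $\mathbf B$ and terms $s,t$ of closure width at most $w$, decides whether $s\approx t$ holds in $\mathbf B$.*

*Proof.* Let $X$ be the set of variables occurring in $s$ or $t$, and put $n=|B|$. For $Y\subseteq X$, $a\in B^Y$ and $e\in\{s,t\}$, define a rational vector $v_a^e$, indexed by $B^{X\setminus Y}\times B$, by
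$$v_a^e(b,c)=\begin{cases}1&\text{if }e^{\mathbf B}(a\cup b)=c,\\0&\text{otherwise.}\end{cases}$$
Let $v_a$ be the concatenation of $v_a^s$ and $v_a^t$. A *basis for $Y$* is a set $A\subseteq B^Y$ such that $(v_a)_{a\in A}$ is a basis of the span of $\{v_a:a\in B^Y\}$. The algorithm stores assignments and never writes out the vectors.

*Finding dependencies.* For $a,a'\in B^Y$, we have
$$\langle v_a^e,v_{a'}^e\rangle=\big|\{b\in B^{X\setminus Y}:e^{\mathbf B}(a\cup b)=e^{\mathbf B}(a'\cup b)\}\big|.$$
To compute this number, consider the query consisting of $\Delta(e)$ and an atom $P_x(x)$ for each variable $x$ of $e$. Its closure width is $\mathrm{cw}(e)$. On the algebra $\mathbf B\times\mathbf B$, interpret $P_x$ as $\{(a(x),a'(x))\}$ when $x\in Y$, and interpret $\Delta$ and the other $P_x$ as the diagonal. Count the satisfying assignments by Theorem 3.3, and multiply by $n$ for each variable of $X\setminus Y$ that does not occur in $e$.

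We can thus compute the Gram matrix of any polynomial-size family of vectors $v_a$. Over the rationals, its kernel is the space of linear dependencies of the family. So we can extract a maximal independent subfamily in polynomial time.

*Merging bases.* Let $Y_1,Y_2$ be disjoint, with bases $A_1,A_2$. We claim that the vectors $v_{a_1\cup a_2}$ with $a_1\in A_1$ and $a_2\in A_2$ span the space for $Y_1\cup Y_2$. Let $d_1\in B^{Y_1}$ and $d_2\in B^{Y_2}$, and write $v_{d_1}=\sum_{a_1\in A_1}\lambda_{a_1}v_{a_1}$. Restricting to the coordinates that extend $d_2$ gives
$$v_{d_1\cup d_2}=\sum_{a_1\in A_1}\lambda_{a_1}v_{a_1\cup d_2}.$$
Expanding $d_2$ in the same way proves the claim. Hence a basis for $Y_1\cup Y_2$ can be computed in time polynomial in the input size, $|A_1|$ and $|A_2|$. Bases for the empty set and for singletons are computed directly.

*The order of merging.* Compute a rooted closure decomposition of $\{P(s)\}$ of width at most $3w+1$. Assign each variable of $s$ to the highest node whose bag contains it. Process the nodes from the leaves upward. At a node $p$, start with the empty set, merge in the sets produced at the children one at a time, and then merge in the variables assigned to $p$ one at a time. After the root, merge in the remaining variables of $X$ one at a time.

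We claim that each set $Y$ formed in this process satisfies
$$\dim\operatorname{span}\{v_a^s:a\in B^Y\}\le n^{3w+2}.\tag{3}$$
If $Y$ contains all variables of $s$, then $v_a^s$ depends only on the value of $s$, and the dimension is at most $n$.

Otherwise, $Y$ is formed at a node $p$. Let $L$ be the union of $\beta_p$ and the bags in the child subtrees merged so far. Let $M$ be the union of the bags outside those subtrees. Then $L\cap M=\beta_p$, and every scope lies in $L$ or in $M$. Moreover, $Y\subseteq L$, and the other variables of $s$ lie in $M$.

For $g:\beta_p\to B$ and $c\in B$, let $F_{g,c}(a)$ count the maps $L\to B$ that agree with $g$ and with $a$, satisfy the constraints of compound terms whose scopes lie in $L$, and send $s$ to $c$ if $s\in L$. Define $H_{g,c}(b)$ in the same way, using $M$ and $b$. Combining the two maps gives
$$v_a^s(b,c)=\sum_g F_{g,c}(a)\,H_{g,c}(b).$$
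A summand can be nonzero only if $g$ is the restriction of an evaluation of all subterms of $s$. Such a restriction is determined by the values on $Z_p$, so the sum may be confined to a fixed set of at most $n^{3w+1}$ maps $g$. Thus every $v_a^s$ is a linear combination of at most $n^{3w+2}$ fixed vectors, one for each pair $(g,c)$. This proves (3).

*The algorithm.* Compute bases in the order described, and reject if one of them has more than $n^{3w+2}$ elements. Such a rejection is correct: if the identity holds, then $v_a^s=v_a^t$ for all $a$, so (3) bounds the size of every basis. This rule also keeps the running time polynomial.

If no rejection occurs, we obtain a basis $A$ for $X$. Accept if and only if $s^{\mathbf B}(a)=t^{\mathbf B}(a)$ for all $a\in A$. If this test fails, the identity is false. If it succeeds, then $v_a^s=v_a^t$ for all $a\in A$, and by linearity for all $a\in B^X$. The identity then holds. ∎

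**Lemma 7.4.** *Let $\mathcal I$ be as in Theorem 7.1. If its sides have unbounded closure width, then $\mathrm{VERIFY}(\mathcal I)$ is co-W[1]-hard.*

*Proof.* Given $(\Gamma,m)$, search $\mathcal I$ for an identity with a compound side $s$ such that $q=\{P(s)\}$ has a grounded bramble of size $m$. The search ends by Theorem 5.3. Let $t$ be the other side. Form $\mathbf B=\mathbf B(q,\Gamma)$ over a signature containing the symbols of both sides, and output its underlying algebra together with the identity. We show that the identity holds exactly when $\Gamma$ has no $m$-clique.

Suppose that $\Gamma$ has an $m$-clique. Take a canonical assignment satisfying $q$, and extend it by giving the value $\bot$ to the other variables of $t$. The value of $s$ has type $s$. By Lemma 6.2(1), the value of $t$ is $\bot$ or has type $t$. Since $s\ne t$, the identity fails.

Now suppose that $\Gamma$ has no $m$-clique. We first show that $s$ always evaluates to $\bot$. If $s^{\mathbf B}(\alpha)\ne\bot$, then $s\sigma_\alpha$ is a subterm of $s$. Substitution does not decrease the written-out size of a term, so $s\sigma_\alpha=s$, and $\alpha$ is canonical on the variables of $s$. As $s$ is compound, its value is a pair $(s,g)$ with $g$ good. Hence $\alpha$ satisfies $q$, contradicting Lemma 6.2(3).

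If $t$ is a renaming of $s$, then $t$ also always evaluates to $\bot$. Otherwise, since $s$ does not absorb $t$, no instance of $t$ lies in $T(q)$, and Lemma 6.2(1) gives the same conclusion. So the identity holds. ∎

## 8 Discussion: Scope of the classification

For queries without function symbols, closure width is treewidth plus one and our cores are the usual ones. The two parts of Theorem 4.1 then become the theorems of Grohe [9] and of Dalmau and Jonsson [4].

We have not classified queries with equality atoms. With equality, an atom $R(v_1,\dots,v_\ell)$ of any arity can be simulated by a variable $z$ ranging over the tuples of $R$, together with equations $f_i(z)=v_i$. A classification for this setting would therefore contain one for relational queries of unbounded arity, where submodular width is the relevant measure [13].

Nor have we classified absorbing identities. Lemma 7.3 applies to them, but the hardness statement of Theorem 7.1 can fail. If $x$ does not occur in $s$, then $x\approx s$ holds exactly in the one-element algebras, whatever the width of $s$.

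Finally, Theorem 7.1 determines, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, when a set of non-absorbing identities admits a running time with a fixed exponent. It does not determine the optimal exponent of an individual identity, which is the finer question studied in [6].
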